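\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\tr{\mathrm{tr}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Id{\mathrm{Id}}
\def\GL{\mathrm{GL}}
\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\U{\mathsf{U}}
\def\la{\lambda}
\def\ga{\gamma}
\def\eps{\varepsilon}
\def\onto{\twoheadrightarrow}

\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{A four-strand presentation of the Links-Gould algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The Links-Gould polynomial \cite{LG} is the link invariant attached to a generic
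4-dimensional module $V$ over $\U_q\sl(2|1)$. The part which the Hecke algebra plays
for the HOMFLY-PT polynomial is played here by the centralizer algebra $LG_n$ of
$V^{\otimes n}$. Marin and Wagner showed in \cite{MW} that $LG_n$ is a quotient of the
group algebra $KB_n$ of the braid group. They also showed that $LG_4$ is defined by a
cubic relation $r_1$, a relation $r_2$ on three strands due to Ishii \cite{Is}, and a
relation $r_3$ on four strands. Letting $A_n=KB_n/(r_1,r_2,r_3)$, they proved that
$A_n$ is finite dimensional and that $A_n\onto LG_n$ is an isomorphism for $n\leq 5$.
They conjectured that it is an isomorphism for all $n$, and proposed a formula for the
common dimension.

The formula for $\dim LG_n$ was proved by Anghel \cite{An}. Garoufalidis, Harper,
Kashaev, Kohli, Song and Tahar \cite{GHK} wrote down $r_3$ explicitly and obtained
spanning sets for $A_n$, which are too large to give its dimension. Recently,
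Garoufalidis and Yu \cite{GY} described $LG_n$ by means of trivalent webs. In all these
works the morphism $A_n\to LG_n$ is only known to be onto when $n\geq 6$. We prove the
conjecture.

\begin{theor}\label{thMW}
For all $n$ the morphism $A_n\to LG_n$ is an isomorphism. In particular $A_{n+1}$ is
semisimple, of dimension $(2n)!\,(2n+1)!/(n!\,(n+1)!)^2$.
\end{theor}

Nothing in the proof is special to $\sl(2|1)$. For $m\geq 1$, let $LG^m_n$ be the
centralizer algebra of the $n$-th tensor power of the generic $2^m$-dimensional module
over $\U_q\gl(m|1)$. This module defines the higher Links-Gould invariant $LG^{m,1}$
(see \cite{DIL,GP}), and we have $LG^2_n=LG_n$. The Artin generators now have $m+1$
eigenvalues, but the number of strands needed for a presentation does not grow with $m$
(see section \ref{sectLG}).

\begin{theor}\label{thm}
Let $m\geq 1$.
\begin{enumerate}
\item The morphism $KB_n\to LG^m_n$ is onto, and
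$\displaystyle \dim LG^m_{n+1}=\prod_{i,j=1}^n\frac{m+i+j-1}{i+j-1}$.
\item For $n\geq4$, its kernel is generated by the kernel of $KB_4\to LG^m_4$.
\item For $n\geq4$, its kernel is not generated by the kernel of $KB_3\to LG^m_3$.
\end{enumerate}
\end{theor}

Both theorems come from a statement on representations of $B_n$. For a finite interval
$I\subset\Z$, let $P_n(I)$ be the set of sequences
$\la=(\la_1\geq\dots\geq\la_{n-1})$ of elements of $I$. In section \ref{sectdef} we
attach to each of them a simple $KB_n$-module $W_\la$. Direct sums of these modules can
be recognized on four strands (see section \ref{sectglue}).

\begin{theor}\label{thlocal}
Let $n\geq4$ and let $M$ be a $KB_n$-module, of any dimension. If the restriction of
$M$ to $B_4$ is a direct sum of modules $W_\mu$ with $\mu\in P_4(I)$, then $M$ is a
direct sum of modules $W_\la$ with $\la\in P_n(I)$.
\end{theor}

We then turn to Markov traces. By \cite{MW,GHK}, the relations $r_1,r_2,r_3$ determine
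the Links-Gould polynomial, up to a scalar, among the invariants which vanish on split
links. We find all the Markov traces for every $m$, with no assumption on split links
(see section \ref{sectMarkov}).

\begin{theor}\label{thMarkov}
Let $m\geq1$. The Markov trace of $LG^{m,1}$ is non-degenerate on each $LG^m_n$. If
$m\neq2$, every Markov trace on $(LG^m_n)_{n\geq1}$ is a multiple of it. If $m=2$, the
Markov traces form a plane, spanned by those of the Links-Gould polynomial and of the
invariant $(-1)^{\#\mathrm{components}}$.
\end{theor}

Thus the relations on four strands form a complete set of skein relations for each
$LG^{m,1}$. Non-degeneracy on $LG_n^m$ follows from a standard argument on modified
traces. Combined with theorem \ref{thMW} it gives non-degeneracy on $A_n$, which answers
a question of \cite{MW}.

Our method is to realize $M$ as one weight space of a module over $\U_q\gl_n$ on which
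all Chevalley generators are bijective. Braidings were related to the quantum Weyl
group of $\gl_n$ by Toledano Laredo \cite{TL}. The Gelfand-Tsetlin modules we use are
of the kind constructed by Mazorchuk \cite{Maz}, and Lacabanne, Tubbenhauer and Vaz
\cite{LTV} have used such modules to prove that the Lawrence representations are simple.
In section \ref{sectss} we borrow Mathieu's twisting by non-integral powers of a root
vector \cite{Mat}. The main new steps are the complete reducibility theorem
\ref{thss} and the gluing construction of section \ref{sectglue}.

We use no computer calculation, apart from the equality $A_4=LG_4$ of \cite{MW} which
enters theorem \ref{thMW}. The parameters are generic throughout, and we do not address
the following.

\begin{question}
For which special values of the parameters does theorem \ref{thm} remain true?
\end{question}

\section{Quantum definitions and properties}\label{sectdef}

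\subsection{Weight modules and labels}
Let $K$ be a field of characteristic $0$, and let $q,z\in K$ be algebraically
independent over $\Q$. Let $\alpha$ be a formal symbol. For
$x=p\alpha+r\in\Z\alpha\oplus\Z$ we let $q^x=z^pq^r$ and
$[x]=(q^x-q^{-x})/(q-q^{-1})$, so that $[x]=0$ only for $x=0$. A \emph{weight} is an
element $\ga$ of $(\Z\alpha\oplus\Z)^n$. It is \emph{generic} if all its coordinates
lie in $\Z_{>0}\alpha+\Z$. We let $\beta_i=\eps_i-\eps_{i+1}$ denote the simple roots.

By a \emph{$\U_n$-module} we mean a vector space $X=\bigoplus_{\ga\in\Gamma}X[\ga]$,
graded by a coset $\Gamma$ of $\sum\Z\beta_i$, together with operators $E_i,F_i$ of
degrees $\beta_i,-\beta_i$ for $1\leq i<n$. We require that
$$
E_iF_j-F_jE_i=\delta_{ij}[\ga_i-\ga_{i+1}]\quad\mbox{on } X[\ga],
$$
$$
E_iE_j=E_jE_i\ \ (|i-j|>1),\qquad E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2=0\ \ (|i-j|=1),
$$
and that the last two relations also hold for the $F_i$. In other words, $X$ is a
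weight module over $\U_q\gl_n$. Its weight spaces may be infinite dimensional. We call
$X$ generic if $\Gamma$ consists of generic weights. If we only keep the generators of
indices $i,\dots,j$, then $X$ splits into $\U_{j-i+2}$-modules according to the
coordinates that these generators do not change. We call these modules \emph{slices}.

Let $h_i=F_iE_i$ and $\theta_j(x,y)=[x-j+1][y-j]$. We have
$$
\theta_j(x,y)-\theta_k(x,y)=[k-j][x+y+1-j-k],\qquad
\theta_j(x,y)+[x-y]=\theta_j(x-1,y+1).
$$
Assume that $\ga_i+\ga_{i+1}\notin\Z$ on $\Gamma$, so that the
$\theta_j(\ga_i,\ga_{i+1})$ are distinct. We say that $X$ \emph{has its $i$-labels in
$I$} if, on each $X[\ga]$, the operator $h_i$ is diagonalizable with eigenvalues among
the $\theta_j(\ga_i,\ga_{i+1})$ for $j\in I$. The $j$-th eigenspace is said to have
$i$-label $j$, and $J_i$ denotes the operator which acts on it by $j$. On this
eigenspace,
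\begin{equation}\label{eqEF}
F_iE_i=[\ga_i-j+1][\ga_{i+1}-j],\qquad E_iF_i=[\ga_i-j][\ga_{i+1}-j+1].
\end{equation}
It follows that $J_i$ commutes with $E_k$ and $F_k$ whenever $|k-i|\neq1$. If $X$ is
generic, it also follows that $E_i$ and $F_i$ are bijective on $X$ and on each of its
submodules.

\subsection{The modules $D_\la$ and $W_\la$}
For $\mu\in P_{n-1}(I)$ and $\la\in P_n(I)$, we write $\mu\prec\la$ if
$\la_k\geq\mu_k\geq\la_{k+1}$ for all $k$. We let $|\la|=\sum\la_k$. A \emph{path} to
$\la$ is a sequence $\emptyset=\la^1\prec\la^2\prec\dots\prec\la^n=\la$.

Fix a generic coset $\Gamma$. We encode a weight $\ga\in\Gamma$ and a path by the array
$$
l_{r0}=\ga_1+\dots+\ga_r-|\la^r|,\qquad l_{rk}=\la^r_k-k
\qquad(1\leq r\leq n,\ 1\leq k<r).
$$
Let $D_\la$ have a basis $(\xi_l)$ indexed by these arrays, with $\xi_l$ of weight
$\ga$. We set
\begin{equation}\label{eqGT}
\begin{aligned}
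E_r\xi_l&=\sum_{k=0}^{r-1}
\frac{\prod_{h=0}^{r-2}[l_{rk}-l_{r-1,h}+1]}{\prod_{h\neq k}[l_{rk}-l_{rh}]}\,
\xi_{l+\delta_{rk}},\\
F_r\xi_l&=-\sum_{k=0}^{r-1}
\frac{\prod_{h=0}^{r}[l_{rk}-l_{r+1,h}-1]}{\prod_{h\neq k}[l_{rk}-l_{rh}]}\,
\xi_{l-\delta_{rk}}.
\end{aligned}
\end{equation}
Here $l\pm\delta_{rk}$ is obtained by adding $\pm1$ to $l_{rk}$, and we omit the terms
whose array does not come from a path. The conditions for a path read
$l_{r+1,k}\geq l_{rk}>l_{r+1,k+1}$ for $k\geq1$. Together with the genericity of
$\Gamma$, they show that \emph{all the remaining terms have non-zero coefficients}.

When $\Gamma$ contains $\omega=(\alpha,\dots,\alpha)$, we let $W_\la=D_\la[\omega]$.
Finally, we let
$$
\rho_j=(-1)^jz^{-2j}q^{j(j-1)}.
$$

\begin{prop}\label{propD}
Let $\la\in P_n(I)$.
\begin{enumerate}
\item $D_\la$ is a $\U_n$-module, and it has its $i$-labels in $I$ for every $i$. The
$1$-label of $\xi_l$ is $\la^2_1$.
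\item There is a central element $C\in\U_q\gl_n$ which acts on the various $D_\la$ by
distinct scalars.
\item Letting the Artin generator $s_i$ act by $\rho_j$ on the vectors of $i$-label $j$
defines a representation of $B_n$ on $W_\la$.
\end{enumerate}
\end{prop}

\begin{proof}
The $1$-label of $\xi_l$ is read off from \eqref{eqGT}. For the rest, fix finitely many
weights and substitute a large integer $N$ for $\alpha$. Our arrays of these weights
become exactly the Gelfand-Tsetlin patterns of the same weights for the finite
dimensional simple module $L$ of highest weight $(\sum\ga_i-|\la|,\la)$. The formulas
\eqref{eqGT} become the Gelfand-Tsetlin formulas for $L$ (those of \cite{Ji,UTS},
composed with the involution exchanging $E_i$ and $F_i$). A rational function of $z$
vanishing at $q^N$ for all large $N$ is zero. So an identity between operators on a
weight space of $D_\la$ holds as soon as it holds in all these modules $L$.

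This applies to the defining relations. It also applies to
$\prod_{j\in I}(h_i-\theta_j(\ga_i,\ga_{i+1}))=0$. Indeed, $h_i$ acts by $\theta_j$ on
a simple module of highest weight $(*,j)$ for the $i$-th copy of $\U_q\gl_2$. Only
those with $j\in I$ occur in $L$, by the branching rule when $i=1$ and by the Weyl
symmetry of the character in general. This proves (1).

The quantum Casimir element \cite{FRT}, suitably normalized, acts on $L$ by
$\sum_kq^{2l_{nk}}$. It acts on $D_\la$ by the same expression, which determines $\la$.
This proves (2).

Lusztig's operators $T'_{i,1}$ on $L$ satisfy the braid relations, and they act by
$(-1)^pq^{p(p+1)}$ on the zero weight space of a simple $\U_q\sl_2$-module of dimension
$2p+1$ (see \cite{Lu}, 5.2.2 and 39.4.3). In weight $(N,\dots,N)$ the label $j$
corresponds to $p=N-j$, and this scalar is $(-1)^Nq^{N(N+1)}\rho_j$. This proves (3).
\end{proof}

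\begin{lemma}\label{lemsimple}
Let $\ga\in\Gamma$. Under the operators $h_1,\dots,h_{n-1}$, the spaces $D_\la[\ga]$
are absolutely simple and pairwise non-isomorphic.
\end{lemma}

\begin{proof}
This is clear for $n\leq2$, and we argue by induction. Under $h_1,\dots,h_{n-2}$, the
space $D_\la[\ga]$ is the sum of the non-isomorphic simple modules
$D_\mu[\ga_1,\dots,\ga_{n-1}]$ for $\mu\prec\la$. These $\mu$ form the box
$\prod_k[\la_{k+1},\la_k]$, which determines $\la$.

Let $\mu$ and $\mu+\eps_k$ be neighbours in this box. Both are successors of
$(\mu_1,\dots,\mu_{n-3})$, so they lie on two paths which agree at all other levels.
The matrix coefficient of $h_{n-1}$ from the first path to the second is obtained by
raising $l_{n-1,k}$ and then lowering $l_{n-1,0}$. The opposite one is obtained by
raising $l_{n-1,0}$ and then lowering $l_{n-1,k}$. Each is a product of two non-zero
coefficients of \eqref{eqGT}. Hence a stable subspace containing one of the two
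summands contains the other. This proves simplicity, over any extension of $K$.
\end{proof}

Since the $E_i$ and $F_i$ are bijective on $D_\la$, this module is simple. Schur's
lemma and the density theorem also give the following.

\begin{cor}\label{corext}
Let $X,X'$ be direct sums of modules $D_\la$ with $\la\in P_n(I)$, and let
$\ga\in\Gamma$.
\begin{enumerate}
\item A linear isomorphism $X[\ga]\to X'[\ga]$ commuting with the $h_i$ extends to an
isomorphism of $\U_n$-modules.
\item A word of degree $0$ in the $E_i^{\pm1}$ and $J_i$ acts on $X[\ga]$ as a
non-commutative polynomial in the $h_i$.
\end{enumerate}
\end{cor}

The $\rho_j$ are distinct, so $s_i$ and $h_i$ are polynomials in each other on $W_\la$,
and these polynomials depend only on $I$. Thus the $KB_n$-modules $W_\la$ are
absolutely simple and pairwise non-isomorphic. The restriction of $W_\la$ to $B_{n-1}$
is $\bigoplus_{\mu\prec\la}W_\mu$, so $W_\la$ has the dimension of the simple
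$\GL_{n-1}$-module of highest weight $\la$.

The formulas \eqref{eqGT} only involve differences of entries, and
$\rho_{a+j}(z)=\rho_a(z)\rho_j(zq^{-a})$. Displaying the parameter $z$, we get
\begin{equation}\label{eqshift}
W_{\la+(a,\dots,a)}(z)\simeq W_\la(zq^{-a})\otimes\big(s_i\mapsto\rho_a(z)\big).
\end{equation}

\section{Weight modules with bounded labels}\label{sectss}

This section is devoted to the following theorem. We let $I=[a,b]$, and `label' means
`$1$-label'.

\begin{theor}\label{thss}
Let $n\geq2$. A generic $\U_n$-module $X$ which has its $1$-labels in $I$ is a direct
sum of modules $D_\la$ with $\la\in P_n(I)$.
\end{theor}

\subsection{Twisting}
For $x\in\Z$, we get a new module $X^{(x)}$ on the same space by replacing each
generator $u$ by $u^{(x)}=E_1^{-x}uE_1^x$, and giving $X[\ga]$ the weight
$\ga+x\beta_1$. Only $F_1$ and $E_2$ are modified. The defining relations give, on
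$X[\ga]$,
\begin{equation}\label{eqtwist}
F_1^{(x)}=F_1-[x][\ga_1-\ga_2+x-1]E_1^{-1},\qquad
E_2^{(x)}=[x]E_1^{-1}E_2E_1-[x-1]E_2.
\end{equation}
These are Laurent polynomials in $q^x$, and we use them to define $X^{(x)}$ for all
$x\in\Z\alpha\oplus\Z$. A Laurent polynomial identity which holds for all integers $x$
holds for all $x$. Therefore $X^{(x)}$ is a $\U_n$-module, each vector keeps its label,
and twisting by $-x$ gives back $X$. In particular, the submodules of $X$ are exactly
the submodules of $X^{(x)}$ which are stable under $E_1^{-1}$.

Let $p$ be such that $\ga_1\in p\alpha+\Z$ on $\Gamma$, and let
$X^\natural=X^{(-p\alpha)}$. The weights of $X^\natural$ have their first coordinate in
$\Z$, and the other ones in $\Z_{>0}\alpha+\Z$. We call \emph{layer $c$} the sum of the
weight spaces with first coordinate $c$. Since $E_1$ is bijective, \eqref{eqEF} shows
that
\begin{equation}\label{eqker}
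\mbox{the kernel of $F_1$ on layer $c$ consists of the vectors of label $c$.}
\end{equation}

On $D_\la$, the operator $E_1$ simply adds $1$ to $l_{10}$, and the coefficients in
\eqref{eqGT} are Laurent polynomials in $q^{l_{10}}$. So $D_\la^\natural$ is given by
the same formulas \eqref{eqGT}, with $l_{10}$ now running over $\Z$.

\subsection{From $\U_n$ to $\U_{n-1}$}
We assume $n\geq3$. In this subsection the generators act as in $X^\natural$. Let
$Y(X)$ be the space of vectors of label $a$ in layer $a$. The functor $Y$ is exact.
Since $E_1$ is bijective, $Y(X)=0$ if and only if $X$ has its labels in $[a+1,b]$.

By \eqref{eqker}, $Y(X)$ is stable under $E_i$ for $i\geq2$ and under $F_i$ for
$i\geq3$, as these commute with $F_1$. For $y\in Y(X)$, the Serre relation gives
$F_1^2F_2y=0$. Now $F_1$ is injective on layer $a-1$, so $F_1F_2y=0$ and $Y(X)$ is also
stable under $F_2$. Forgetting the first coordinate and shifting the indices, we see
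that $Y(X)$ is a generic $\U_{n-1}$-module.

\begin{lemma}\label{lemYD}
For $\mu\in P_{n-1}(I)$ we have $Y(D_{(\mu,a)})\simeq D_\mu$.
\end{lemma}

\begin{proof}
This space is spanned by the $\xi_l$ with $l_{10}=\la^2_1=a$. For these, all the
$\la^r$ with $r\geq2$ end with $a$, so $l_{r,r-1}=a-r+1$ for all $r\geq1$. Deleting the
entries $l_{r,r-1}$ gives a bijection with the arrays of $D_\mu$. In \eqref{eqGT} with
$r\geq2$, the terms with $k=r-1$ vanish. In each other term, the deleted entries
contribute the same factor $[l_{rk}-a+r-1]$ to the numerator and to the denominator.
\end{proof}

\begin{lemma}\label{lemYlabels}
The $\U_{n-1}$-module $Y(X)$ has its $1$-labels in $I$.
\end{lemma}

\begin{proof}
Fix a weight $\ga=(a,\ga_2,\ga_3,\dots)$ of $X^\natural$ and let
$\vartheta_j=\theta_j(\ga_2,\ga_3)$. We have to show that
$\prod_{j\in I}(h_2-\vartheta_j)$ vanishes on $Y(X)[\ga]$. Let $d=b-a+1$ and
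$$
u=F_1^dF_2^d\,\Pi\,E_2^dE_1^d,\qquad
\Pi=\prod_{j\in I}\big(h_1-\theta_j(b+1,\ga_2)\big).
$$
The assumption on $X$ implies that $u$ vanishes on $X^\natural[\ga]$.

Using the commutation relations, we rewrite $u$ in weight $\ga$ as a linear combination
of words of degree $0$ in which all the $F_i$ are on the right. Each word contains at
most $d$ letters $F_2$. Those which contain $F_1$ vanish on $Y(X)$. The other ones are
the $E_2^rF_2^r$ with $r\leq d$, and $E_2^rF_2^r$ acts in weight $\ga$ as a polynomial
of degree $r$ in $h_2$. So there is a polynomial $\Phi$ of degree at most $d$,
depending only on $a,b,\ga_2,\ga_3$, such that $u=\Phi(h_2)$ on $Y(X')[\ga]$ for
\emph{every} generic module $X'$ with labels in an interval starting at $a$.

We determine $\Phi$ by means of the $\U_3$-modules $X'=D_{(j,a)}$. By lemma
\ref{lemYD}, $Y(X')[\ga]$ is then a line on which $h_2=\vartheta_j$. Taking $j\in I$, we
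get $d$ distinct roots $\vartheta_j$ of $\Phi$. It only remains to see that
$\Phi\neq0$, and for this we take $j=b+1$.

The basis vectors of $D_{(b+1,a)}^\natural$ are determined by their weight and their
label $i\in[a,b+1]$. The operator $E_2$ raises the label by $0$ or $1$, and $F_2$
lowers it by $0$ or $1$. The factor $\Pi$ kills exactly the labels other than $b+1$. By
\eqref{eqker}, $F_1^d$ kills on layer $b+1$ exactly the labels other than $a$. So there
is a single contribution to the action of $u$ on $Y(X')[\ga]$, in which each $E_2$
raises the label and each $F_2$ lowers it. On layer $b+1$, raising the label from
$i\leq b$ has coefficient $[i-b-1]/[l_{21}-l_{20}]\neq0$. The coefficients of $F_2$ are
not affected by the twist, so they are non-zero too. Hence
$\Phi(\vartheta_{b+1})\neq0$.
\end{proof}

\begin{lemma}\label{lemgen}
Let $Z$ be a submodule of $Y(X)$, and let $\langle Z\rangle$ be the submodule of $X$
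that it generates. Then $Y(\langle Z\rangle)=Z$.
\end{lemma}

\begin{proof}
Let $N$ be the span of the images of $Z$ under all words in the $E_i$. Since $Z$ is
stable under all the $F_i$, this is a submodule of $X^\natural$. Its layer $a$ is $Z$.
Applying \eqref{eqtwist} to $X^\natural$, we get $E_1^ruE_1^{-r}N\subset E_1^{-1}N$ for
each generator $u$. Thus $\bigcup_{r\geq0}E_1^{-r}N$ is a submodule of $X^\natural$
stable under $E_1^{-1}$, and it equals $\langle Z\rangle$.

Let $y\in Y(\langle Z\rangle)$ have weight $\ga$, and choose $r$ with $E_1^ry\in N$. By
\eqref{eqEF}, $F_1^rE_1^ry=\prod_{i=0}^{r-1}[i+1][\ga_2-a-i]\,y$. This scalar is
non-zero, so $y\in N$, and therefore $y\in Z$.
\end{proof}

\subsection{Proof of theorem \ref{thss}}
If $n=2$, a weight vector $v$ of label $j$ generates
$\bigoplus_{r\in\Z}KE_1^rv\simeq D_{(j)}$, and it suffices to choose a basis of one
weight space made of such vectors. For $n\geq3$ we use induction on $n$, and then on
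$|I|$. If $I$ is empty, then $X=0$.

Let $X_0$ be the largest submodule of $X$ with labels in $[a+1,b]$. Then $Y$ kills no
non-zero submodule of $X/X_0$. By lemma \ref{lemYlabels} and the induction on $n$,
$Y(X/X_0)$ is a direct sum of simple modules $Z\simeq D_\mu$ with $\mu\in P_{n-1}(I)$.

For such a $Z$, the submodule $S=\langle Z\rangle$ of $X/X_0$ is simple. Indeed, if
$0\neq S'\subset S$, then $0\neq Y(S')\subset Z$ by lemma \ref{lemgen}, so $S'$
contains $Z$. Moreover $S\simeq D_{(\mu,a)}$. To see this, let
$Z'\subset Y(S\oplus D_{(\mu,a)})$ be the graph of an isomorphism given by lemma
\ref{lemYD}. By lemma \ref{lemgen}, $\langle Z'\rangle$ is a proper submodule of
$S\oplus D_{(\mu,a)}$. It is therefore simple, and it projects non-trivially on both
summands.

Let $X_1/X_0$ be the sum of these modules $S$. It is a direct sum of modules $D_\la$
with $\la_{n-1}=a$. The modules $X_0$ and $X/X_1$ are killed by $Y$, so by the
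induction on $|I|$ they are direct sums of modules $D_\la$ with $\la_{n-1}>a$. The
generalized eigenspaces of the central element $C$ now split $X$ as $X'\oplus X''$,
where $X'\simeq X_1/X_0$ and $X''$ is an extension of $X/X_1$ by $X_0$. Since
$Y(X'')=0$, the induction on $|I|$ applies to $X''$. \qed

\section{From four strands to $n$ strands}\label{sectglue}

We prove theorem \ref{thlocal} by induction on $n$, and assume $n\geq5$. The $s_i$ are
conjugate, so each of them is diagonalizable on $M$, with eigenvalues among the
$\rho_j$ for $j\in I$. Let $h_i$ act by $\theta_j(\alpha,\alpha)$ where $s_i$ acts by
$\rho_j$. By theorem \ref{thss}, it is enough to construct a $\U_n$-module $X$, with
$1$-labels in $I$, such that $X[\omega]=M$ and $F_iE_i=h_i$ on $M$.

\subsection{Two modules and their overlap}
The induction assumption applies to $\langle s_1,\dots,s_{n-2}\rangle$ and to its
conjugate $\langle s_2,\dots,s_{n-1}\rangle$. Replacing each summand $W_\mu$ by $D_\mu$,
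we get two $\U_{n-1}$-modules:
\begin{itemize}
\item a module $L$, with generators of indices $1,\dots,n-2$, graded by the
$\ga\in\omega+\sum\Z\beta_i$ such that $\ga_n=\alpha$;
\item a module $R$, with generators of indices $2,\dots,n-1$, graded by those such that
$\ga_1=\alpha$.
\end{itemize}
All their labels lie in $I$, so by theorem \ref{thss} their slices are direct sums of
modules $D_\mu$. We have $L[\omega]=M=R[\omega]$, compatibly with the $h_i$.

By corollary \ref{corext} (1), the identity of $M$ extends to an isomorphism between
the slices $\ga_1=\ga_n=\alpha$ of $L$ and of $R$. We identify these two slices and call
the result $O$. It carries the generators of indices $2,\dots,n-2$. It also carries the
operator $J_1$ coming from $L$ and the operator $J_{n-1}$ coming from $R$.

\begin{lemma}\label{lemcomm}
The operators $J_1$ and $J_{n-1}$ commute on $O$.
\end{lemma}

\begin{proof}
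They commute on $O[\omega]$, because $s_1$ and $s_{n-1}$ commute. Assuming that they
commute on $O[\ga]$, we show that they commute on $O[\ga+r\beta_i]$ for $r\in\Z$ and
$2\leq i\leq n-2$. If $3\leq i\leq n-3$ this is clear, as the bijection $E_i$ commutes
with both.

Let $i=2$. Since $n-1\geq4$, the operator $J_{n-1}$ commutes with $E_2$ and $F_2$, by
the relations of $R$. On $O[\ga]$ it therefore commutes with $h_2$, and also with
$h_1$, which is a polynomial in $J_1$. We apply corollary \ref{corext} (2) to the slice
of $L$ through $\ga$ for the indices $1,2$. It shows that $E_2^{-r}J_1E_2^r$ acts on
$O[\ga]$ as a polynomial in $h_1$ and $h_2$. So this operator commutes there with
$J_{n-1}=E_2^{-r}J_{n-1}E_2^r$, as required.

The case $i=n-2$ is symmetric. Here $J_1$ commutes with $E_{n-2}$ and $F_{n-2}$ by the
relations of $L$, and we use the slice of $R$ for the indices $n-2,n-1$.
\end{proof}

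From now on we repeatedly use the following observation. If an operator commutes with a
bijection $g$ and vanishes on a subspace $S$, then it vanishes on $\sum_{r\in\Z}g^rS$.

\begin{lemma}\label{lemJ}
The operator $J_1$ on $O$ extends to an operator $J$ of degree $0$ on $R$,
diagonalizable with eigenvalues in $I$, which commutes with $E_k$ and $F_k$ for all
$k\geq3$.
\end{lemma}

\begin{proof}
We have $R=\bigoplus_rE_{n-1}^rO=\bigoplus_rF_{n-1}^rO$. Let $J$ be the extension of
$J_1$ which commutes with $E_{n-1}$. By lemma \ref{lemcomm} it commutes with $J_{n-1}$,
hence with $h_{n-1}$ and with $F_{n-1}=h_{n-1}E_{n-1}^{-1}$. For $3\leq k\leq n-2$, the
commutators $[J,F_k]$ and $[J,E_k]$ vanish on $O$, by the relations of $L$. The first
one commutes with $E_{n-1}$ and the second one with $F_{n-1}$, so both vanish on $R$.
\end{proof}

\subsection{The glued module}
Let $X=K[t,t^{-1}]\otimes R$, where $t^r\otimes R[\ga]$ has weight $\ga+r\beta_1$. We
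identify $R$ with $1\otimes R$. Let $E_1$ be the multiplication by $t$. Let $J$ and the
$E_k,F_k$ with $k\geq3$ act on the second factor. On the vectors of weight $\ga$ on
which $J=j$, we set
$$
F_1=[\ga_1-j][\ga_2-j+1]\,E_1^{-1}.
$$
Then $F_1$ is bijective, so $X=\bigoplus_rE_1^rR=\bigoplus_rF_1^rR$. We extend $F_2$
from $R$ to $X$ so that it commutes with $E_1$. We extend $E_2$ from $R$ to $X$ so that
it commutes with $F_1$.

We now check the defining relations. Each of them involves at most two generators.

\medskip\noindent{\it Relations without the index $2$.}
Those between generators of indices at least $3$ hold because they hold in $R$. These
generators preserve $\ga_1$ and $\ga_2$, and they commute with $J$ by lemma \ref{lemJ}.
So they commute with $E_1$ and $F_1$. The relation between $E_1$ and $F_1$ is part of
the last case below.

\medskip\noindent{\it Relations between the index $2$ and an index $k\geq3$.}
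They hold on $R$. A relation involving $F_2$ is the vanishing of an operator which
commutes with $E_1$. A relation involving $E_2$ is the vanishing of an operator which
commutes with $F_1$. Hence they all hold on $X$.

\medskip\noindent{\it Relations within the indices $1,2$.}
Since $n-1\geq4$, the previous cases show that the bijection $E_{n-1}$ commutes with
$E_1,F_1,E_2,F_2$. It also preserves $\ga_1,\ga_2,\ga_3$. So it is enough to check these
relations on the part $K[t,t^{-1}]\otimes O$ of $X$ where $\ga_n=\alpha$. Consider the
graded bijection
$$
\varphi:K[t,t^{-1}]\otimes O\to L,\qquad t^r\otimes v\mapsto E_1^rv.
$$
It intertwines the two operators $E_1$, and it takes $J$ to $J_1$. By \eqref{eqEF} it
intertwines the two operators $F_1$. The two operators $F_2$ agree on $O$ and commute
with $E_1$, while the two operators $E_2$ agree on $O$ and commute with $F_1$. So
$\varphi$ intertwines them as well, and the relations follow from those of $L$.

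\medskip
Thus $X$ is a generic $\U_n$-module. By the definition of $F_1$, it has its $1$-labels
in $I$ and $J_1=J$. We have $X[\omega]=M$ and $F_iE_i=h_i$ on $M$ for all $i$. This
proves theorem \ref{thlocal}. \qed

\section{The morphism $KB_n\onto LG^m_n$ and its kernel}\label{sectLG}

\subsection{The cubic case}
We first prove theorem \ref{thMW}, and we can assume $n\geq4$. The statement is
insensitive to field extensions and to rescaling the $s_i$. The parameters of \cite{MW}
are $t_0=z^2$ and $t_1=q^2z^{-2}$, so that
$z^2(\rho_0,\rho_1,\rho_2)=(t_0,-1,t_1)$. In this subsection only, we follow \cite{MW}
in calling these three eigenvalues $b,a,c$.

The ten modules $W_\la$ with $\la\in P_4([0,2])$ are simple modules, of dimension at
most $8$, for the cubic Hecke algebra on four strands. By \cite{MW}, \S5.2 and \S5.3,
such modules are determined by their successive restrictions to $B_3$ and $B_2$. Our
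branching rule identifies them as follows, in the notation of that paper.
$$
\begin{array}{c|cccccccccc}
\la&000&111&222&100&110&211&221&200&220&210\\ \hline
W_\la&S_b&S_a&S_c&U_{b,a}&U_{a,b}&U_{a,c}&U_{c,a}&V_{b,a,c}&V_{c,a,b}&W_a
\end{array}
$$
This is the list of the simple modules of the semisimple algebra $A_4=LG_4$
(\cite{MW}, \S5.4 and \S6.2).

The relations of $A_n$ lie in $KB_4$. By theorem \ref{thlocal}, the $A_n$-modules are
therefore exactly the direct sums of modules $W_\la$ with $\la\in P_n([0,2])$. Hence
$A_n$ is semisimple, with $n(n+1)/2$ simple modules. Its quotient $LG_n$ has just as
many, since they are indexed by the pairs of non-negative integers with sum at most
$n-1$ (\cite{MW}, \S4). So $A_n=LG_n$. The dimension is given by \cite{An}, or by the
count below. \qed

\subsection{The general case}
It is convenient to exchange the parities and to work with $\U_q\gl(1|m)$. Let $V$ be
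its Kac module of highest weight $(\alpha|0,\dots,0)$, which is simple of dimension
$2^m$. Then $LG^m_n$ is the algebra of module endomorphisms of $V^{\otimes n}$. The
generator $s_i$ acts by the braiding of the factors $i,i+1$, normalized so that it
fixes the tensor square of the highest weight vector.

In a PBW basis, the action on $V$ and the normalized braiding have their entries in
$\Q(q)[z^{\pm1}]$. At $z=q^N$ with $N\geq m$, they specialize to the quantum symmetric
power $S^N$ of the vector representation and to $q^{-N^2}$ times its braiding.

We use quantum Howe duality \cite{WZ,QS} in the following form. The space
$\bigoplus S^{N_1}\otimes\dots\otimes S^{N_n}$ carries a commuting action of
$\U_q\gl_n$, in which $E_i$ and $F_i$ act on the factors $i,i+1$. It decomposes as
$\bigoplus_\Lambda L_{1|m}(\Lambda)\otimes L_n(\Lambda)$, a sum of products of pairwise
non-isomorphic simple modules, over the partitions $\Lambda$ with at most $n$ parts and
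$\Lambda_2\leq m$. The braiding acts on the summand $L_{1|m}(2N-j,j)$ of
$S^N\otimes S^N$ by $(-1)^jq^{N^2-2Nj+j(j-1)}$.

\begin{prop}\label{propLG}
The morphism $KB_n\to LG^m_n$ is onto, and it identifies $LG^m_n$ with
$\bigoplus_{\la\in P_n([0,m])}\End(W_\la)$.
\end{prop}

\begin{proof}
We can assume $K=\Q(q,z)$. Let $\Delta=\sum_\la(\dim W_\la)^2$. We take the weight
$(N,\dots,N)$ in Howe duality, with $N$ large, and compare with the proof of
proposition \ref{propD}. This gives
$$
(S^N)^{\otimes n}\simeq\bigoplus_{\la\in P_n([0,m])}
L_{1|m}(nN-|\la|,\la)\otimes W_\la|_{z=q^N},
$$
compatibly with the action of $B_n$. So the centralizer has dimension $\Delta$ at
$z=q^N$. It is defined by linear equations, whose rank cannot increase under
specialization. Hence $\dim LG^m_n\leq\Delta$.

The dimensions $d_\la$ of the left-hand factors are positive and bounded by $2^{mn}$,
so they are constant along an infinite set of values of $N$. It follows that the
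character of $B_n$ on $V^{\otimes n}$ is that of $\bigoplus W_\la^{\oplus d_\la}$.
Every $W_\la$ is thus a composition factor of $V^{\otimes n}$. So the image of $KB_n$
in $LG^m_n$ maps onto $\bigoplus\End(W_\la)$, which has dimension $\Delta$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm}]
(1) By proposition \ref{propLG}, $\dim LG^m_{n+1}$ is the number of pairs of paths to a
common $\la\in P_{n+1}([0,m])$. Such a pair lists the diagonals of a plane partition in
an $n\times n\times m$ box, and MacMahon's formula counts these.

(2) Let $A$ be the quotient of $KB_n$ by the ideal generated by the kernel of
$KB_4\to LG^m_4$. The left $KB_n$-module $A$ restricts to an $LG^m_4$-module, so it
satisfies the assumption of theorem \ref{thlocal} with $I=[0,m]$. It is therefore
annihilated by the kernel of $KB_n\to LG^m_n$, which means that $A=LG^m_n$.

(3) We argue as in a remark of \cite{MW}, \S5.4. On three strands, the generic
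quadratic Hecke algebra with eigenvalues $\rho_0,\rho_1$ has the simple modules
$W_{(0,0)}$, $W_{(1,0)}$ and $W_{(1,1)}$. So it satisfies all the relations of
$LG^m_3$. On four strands it has a simple module of dimension $2$. The algebra $LG^m_4$
has none, because $\GL_3$ has none. Hence this Hecke algebra is not a quotient of
$LG^m_n$ when $n\geq4$.
\end{proof}

\section{Markov traces}\label{sectMarkov}

\subsection{The Links-Gould trace}
We recall some standard facts, for which we refer to \cite{GP,GPT,AGP}. The finite
dimensional weight modules over $\U_q\gl(1|m)$ form a ribbon category, in which the
typical simple modules are projective. For $p>p'$, all composition factors of
$V^{\otimes p}\otimes(V^*)^{\otimes p'}$ are typical, so this module is semisimple and
projective. On $V$ the braiding is $q^{\alpha^2}s_1$ and the twist is
$q^{\alpha^2-m\alpha}$. Giving the formal factor $q^{\alpha^2}$ the value $z^m$ makes
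the twist trivial, and the braidings become the $\sigma_i=z^ms_i$.

A \emph{Markov trace} is a family of traces $\tau_n:LG^m_n\to K$ such that
$\tau_{n+1}(x\sigma_n^{\pm1})=\tau_n(x)$ for all $x\in LG^m_n$. By Markov's theorem and
theorem \ref{thm}, this is the same as a $K$-valued link invariant which satisfies the
skein relations holding between the $\sigma_i$ in $LG^m_4$.

The partial quantum trace of $x\in LG^m_n$ over the last $n-1$ factors has the form
$Tr_n(x)\Id_V$. The family $(Tr_n)$ is the Markov trace of the invariant $LG^{m,1}$. We
allow $m=0$, in which case $LG^0_n=K$ and $Tr_n(1)=1$. The next argument is the usual
one for modified traces, see \cite{CGP}.

\begin{lemma}\label{lemnondeg}
The trace $Tr_n$ is non-degenerate.
\end{lemma}

\begin{proof}
Let $T=V^{\otimes(n-1)}$. By duality, a non-zero $x\in\End(V\otimes T)$ gives a
non-zero morphism $V\otimes T\otimes T^*\to V$. This morphism has a section, since $V$
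is simple and projective. The section corresponds by duality to some
$y\in\End(V\otimes T)$, and the composite is the partial trace of $xy$. Thus
$Tr_n(xy)=1$.
\end{proof}

\subsection{Classification}
We let $\tr_\la$ denote the matrix trace on $W_\la$. All the sequences below have their
entries in $[0,m]$.

\begin{lemma}\label{lemindep}
Let $n\geq2$ and $\eps=\pm1$, and let $\la\in P_n([0,m])$ satisfy $\la_1=m$ and
$\la_{n-1}=0$. Then the linear forms $x\mapsto\tr_\nu(xs_n^\eps)$, for $\nu\succ\la$,
are linearly independent on the block $\End(W_\la)$ of $LG^m_n$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. By proposition \ref{propLG} we can write
$V^{\otimes n}=\bigoplus V_\la\otimes W_\la$, where the $V_\la$ are simple and pairwise
non-isomorphic. The branching rule gives $V_\la\otimes V=\bigoplus_{\nu\succ\la}V_\nu$.
Let $T=V^{\otimes(n-1)}$. Given morphisms $\iota:V_\la\to T\otimes V$ and
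$\pi:T\otimes V\to V_\la$, the element $x=\iota\pi$ lies in the block of $\la$, and
$\tr_\nu(xs_n^\eps)$ is the scalar by which
$$
\eta(\pi,\iota)=(\pi\otimes\Id_V)\,s_n^\eps\,(\iota\otimes\Id_V)
\in\End(V_\la\otimes V)
$$
acts on $V_\nu$. So we have to show that the $\eta(\pi,\iota)$ span
$\End(V_\la\otimes V)$.

By duality, $\iota$ and $\pi$ correspond to arbitrary morphisms
$\hat\iota:V_\la\otimes V^*\to T$ and $\hat\pi:T\to V_\la\otimes V^*$. Consider the
linear isomorphism
$$
\Theta:\End(V_\la\otimes V^*)\simeq\Hom(V_\la,V_\la\otimes V^*\otimes V)
\simeq\Hom(V_\la,V_\la\otimes V\otimes V^*)\simeq\End(V_\la\otimes V).
$$
The outer maps are given by duality, and the middle one by one of the two crossings of
$V^*$ and $V$. For the appropriate crossing, the naturality of the braiding gives
$$
\Theta(f)=(\Id\otimes\mathrm{ev}\otimes\Id_V)\,(f\otimes\sigma_1^\eps)\,
(\Id\otimes\mathrm{coev}\otimes\Id_V),
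$$
with $\mathrm{coev}:K\to V^*\otimes V$ and $\mathrm{ev}:V^*\otimes V\to K$. Hence
$\Theta(\hat\pi\hat\iota)=z^{m\eps}\eta(\pi,\iota)$. The $\hat\pi\hat\iota$ span
$\End(V_\la\otimes V^*)$ as soon as every simple summand of the semisimple module
$V_\la\otimes V^*$ occurs in $T$.

Each $V_\mu$ with $\mu\prec\la$ is such a summand, because
$\Hom(V_\la,V_\mu\otimes V)\neq0$. By the assumption on $\la$, the $\nu\succ\la$ are
exactly the sequences $(m,\mu,0)$ with $\mu\prec\la$. So the number of these $\mu$
equals $\dim\End(V_\la\otimes V)=\dim\End(V_\la\otimes V^*)$, which leaves no room for
another summand. The $V_\mu$ occur in $T$, and this proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{thMarkov}]
The first assertion is lemma \ref{lemnondeg}. Let $I=[a,b]\subset[0,m]$. By
\eqref{eqshift}, the quotients $\bigoplus_{\la\in P_n(I)}\End(W_\la)$ form the tower
$LG^{b-a}_n$ for the parameter $zq^{-a}$, with the $s_i$ multiplied by $\rho_a$. Its
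Links-Gould trace gives traces $\tau^I_n=\sum_{\la\in P_n(I)}w^I(\la)\tr_\la$ such that
$$
\tau^I_{n+1}(xs_n^{\pm1})=\kappa_I^{\pm1}\tau^I_n(x),\qquad
\kappa_I=\rho_a(zq^{-a})^{a-b}=(-1)^az^{-a-b}q^{a(b-1)}.
$$
All the $w^I(\la)$ are non-zero, by lemma \ref{lemnondeg}. We let
$\kappa=\kappa_{[0,m]}=z^{-m}$.

For $n\geq2$, we call $[\la_{n-1},\la_1]$ the \emph{range} of $\la$. It can only grow
along a path. Let $\tau_n=\sum w(\la)\tr_\la$ be a non-zero Markov trace. Since $\tau_2$
determines $\tau_1$, we have $w(\la)\neq0$ for some $\la\neq\emptyset$. Let $I=[a,b]$ be
maximal among the ranges of such $\la$, for all $n$ together. For $\la$ of range $I$ we
set $r(\la)=w(\la)/w^I(\la)$. For $x$ in the block of such a $\la$ and $\eps=\pm1$, we
have
$$
\sum_\nu w(\nu)\tr_\nu(xs_n^\eps)=\kappa^\eps w(\la)\tr_\la(x),\qquad
\sum_\nu w^I(\nu)\tr_\nu(xs_n^\eps)=\kappa_I^\eps w^I(\la)\tr_\la(x).
$$
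By the maximality of $I$, both sums can be taken over the $\nu\succ\la$ of range $I$.
Lemma \ref{lemindep}, applied to the tower attached to $I$, then gives
\begin{equation}\label{eqratio}
r(\nu)=(\kappa/\kappa_I)^\eps\,r(\la)
\quad\mbox{for all these $\nu$ and both signs $\eps$.}
\end{equation}
Taking $\la$ with $r(\la)\neq0$ and $\nu=(\la,a)$, we get $\kappa_I=\pm\kappa$. This
means that $a+b=m$ and $a(b-1)=0$. So either $I=[0,m]$, or else $m=2$ and $I=\{1\}$.

Assume that $I=[0,m]$. Deleting interior entries one at a time joins every sequence of
range $I$ to $(m,0)$, through predecessors of range $I$. By \eqref{eqratio}, $r$ is then
constant, and the Markov trace $\tau-r\,Tr$ has no non-zero coefficient of range
$[0,m]$.

After subtracting a multiple of $Tr$, we can therefore assume that the range $[0,m]$
does not occur in $\tau$. If $\tau\neq0$, it follows that $m=2$ and that the only
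maximal range is $\{1\}$. Then $\tau_n$ is $c_n$ times the character
$\sigma_i\mapsto z^2\rho_1=-1$, for some scalars $c_n$. Such a family is a Markov trace
if and only if $c_{n+1}=-c_n$. The corresponding invariant is a multiple of
$(-1)^{\#\mathrm{components}}$. It is not proportional to the Links-Gould polynomial,
which vanishes on split links.
\end{proof}

\begin{remark}
The additional trace for $m=2$ satisfies $\tau_{n+1}(x)=-\tau_n(x)$ for $x\in LG_n$.
The uniqueness theorem of \cite{MW} should thus be read with the vanishing on split
links as a hypothesis, as it is stated in \cite{GHK}.
\end{remark}

\end{document}
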